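\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\PM}{pm}

\title{Counting high-dimensional permutations by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Is entropy needed to count high-dimensional permutations? Linial and Luria used
it to show that there are at most
\[
  \left((1+o(1))\frac{n}{e^d}\right)^{n^d}
\]
$d$-dimensional permutations of order $n$, and later simplifications have kept
both the entropy and the random order of exposure. We give a short proof that
uses no entropy and no probability. The Cauchy--Schwarz inequality finds a
position of the array that conflicts with many others. A permutation either uses
that position or does not, and induction handles both cases. The branching rule
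is that of Kleitman and Winston.
\end{abstract}

\section{Introduction}

A \emph{perfect matching} of a hypergraph $H$ is a set of edges that covers every
vertex exactly once. We write $\PM(H)$ for the number of perfect matchings. For a
balanced bipartite graph this number is a permanent. Br\`egman~\cite{Br} bounded
it sharply in terms of the degrees, and Radhakrishnan~\cite{Ra} reproved his
bound using entropy. Linial and Luria~\cite{LL14} extended Radhakrishnan's
argument in order to count the following objects.

\begin{definition}
A \emph{line} in $[n]^{d+1}$ is a set of $n$ positions obtained by fixing all
coordinates but one. A \emph{$d$-dimensional permutation of order $n$}, or
\emph{$d$-permutation}, is a $0$-$1$ array indexed by $[n]^{d+1}$ that has
exactly one $1$ on each line. These arrays form the set $S_{d,n}$.
\end{definition}

The case $d=1$ gives the $n!$ permutation matrices. The case $d=2$ gives Latin
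squares, whose number can be estimated through permanents~\cite{VLW}. Our purpose
is to give a simpler proof of the main result of~\cite{LL14}.

\begin{theorem}[Linial and Luria]\label{main}
For every fixed $d\ge 1$, as $n\to\infty$,
\[
  |S_{d,n}|\le\left((1+o(1))\frac{n}{e^d}\right)^{n^d}.
\]
\end{theorem}

Keevash~\cite{Ke} has since proved the matching lower bound.

The simplest earlier proof that we know is the continuous-time entropy argument,
introduced in~\cite{LL13} and generalized by Luria~\cite{Lu}. Streamlined
accounts appear in~\cite{DDK} and~\cite[Theorem~2.3]{Sa26}. It samples a random
perfect matching, exposes it in an order given by independent random times, and
expands its entropy by the chain rule. It then conditions on one of the times,
applies Jensen's inequality, and computes the probability that an edge is still
available. It ends by estimating an integral.

We keep only that last step. Everything before it is replaced by the next
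inequality, which is proved by a direct induction on the number of edges. A
hypergraph is \emph{$k$-uniform} if all its edges have $k$ vertices, and
\emph{linear} if distinct edges share at most one vertex. Isolated vertices are
allowed.

\begin{theorem}\label{general}
Let $k\ge2$, $m\ge1$ and $r$ be integers, and let $H$ be a linear $k$-uniform
hypergraph with $km$ vertices and $m+r$ edges. Then for every real $t>0$,
\[
  \PM(H)\le \exp\left(\frac{r}{tm^k}\right)\prod_{j=1}^{m}\left(1+tj^k\right).
\]
\end{theorem}

The idea of branching on an element with many conflicts comes from the method of
Kleitman and Winston~\cite{KW} for counting independent sets; see~\cite{Sa15}.
Here it is applied to the graph of intersecting pairs of edges. Another close
precedent is Taranenko's bound on Latin transversals~\cite{Ta}, which does not
use entropy either. As we recall her argument, it selects an entry whose
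hyperplanes carry a large weight and derives a differential inequality for the
maximal permanent. Our induction can be seen as a discrete relative of it. Glebov
and Luria~\cite{GL} later gave an entropy proof of her bound as a simpler
alternative. What we add is the inductive statement of Theorem~\ref{general},
which we have not seen elsewhere. It carries the branching through to the sharp
constant in a few lines.

Section~\ref{sec:matchings} proves Theorem~\ref{general}, and
Section~\ref{sec:count} deduces Theorem~\ref{main}. Neither proof relies on any
of the works cited.

\section{Perfect matchings in linear hypergraphs}\label{sec:matchings}

\subsection{The idea, informally}

A perfect matching uses $m$ edges, so $r$ counts the spare edges. Take an edge
and either discard it or put it in the matching. Discarding it lowers $r$ by one.
Keeping it lowers $m$ by one and eliminates all the edges that meet it. For a
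well chosen edge these make up at least a fraction $k/m$ of the spare edges, so
the ratio $r/m^k$ does not increase. This suggests a bound that is exponential in
$r/m^k$, times a factor depending on $m$. The product in Theorem~\ref{general} is
chosen so that the two cases add up correctly.

\subsection{The details}

\begin{claim}\label{heavy}
If $H$ is as in Theorem~\ref{general} and $r\ge0$, then some edge of $H$ meets at
least $kr/m$ other edges.
\end{claim}

\begin{proof}
The $km$ degrees sum to $k(m+r)$, so by the Cauchy--Schwarz inequality
\[
  \sum_{f\in E(H)}\ \sum_{v\in f}\deg(v)=\sum_{v}\deg(v)^2
  \ge\frac{k^2(m+r)^2}{km}.
\]
Hence one of the $m+r$ edges $f$ has $\sum_{v\in f}\deg(v)\ge k+kr/m$. Since $H$
is linear, $f$ meets exactly $\sum_{v\in f}(\deg(v)-1)\ge kr/m$ other edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix $k$ and $t$, and call the asserted bound $B(m,r)$. We use induction on the
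number of edges, for all $m$ at once. If $r<0$, there are too few edges and
$\PM(H)=0$. If $r\ge0$ and $m=1$, then $\PM(H)\le1\le B(m,r)$. So let $r\ge0$ and
$m\ge2$. Take the edge $f$ given by Claim~\ref{heavy}, and put $a=tm^k$.

The perfect matchings that avoid $f$ are those of the hypergraph obtained by
deleting the edge $f$ and keeping all the vertices. By induction their number is
at most
\[
  B(m,r-1)=e^{-1/a}\,B(m,r)\le\frac{a}{1+a}\,B(m,r),
\]
because $e^{1/a}\ge1+1/a$.

The perfect matchings that contain $f$ correspond to those of the hypergraph
obtained by deleting the vertices of $f$, together with $f$ and all other edges
that meet it. This hypergraph has $k(m-1)$ vertices and $(m-1)+r'$ edges, where
\[
  r'\le r\left(1-\frac km\right)\le r\left(1-\frac1m\right)^k
\]
by the choice of $f$ and Bernoulli's inequality. Thus $r'/(m-1)^k\le r/m^k$, and
by induction the number of these matchings is at most
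\[
  B(m-1,r')\le\exp\left(\frac{r}{tm^k}\right)\prod_{j=1}^{m-1}\left(1+tj^k\right)
  =\frac{1}{1+a}\,B(m,r).
\]
The two bounds add up to $B(m,r)$.
\end{proof}

\section{Counting $d$-permutations}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n\ge2$, $k=d+1$ and $m=n^d$. Let $H$ be the hypergraph whose vertices are
the $km$ lines of $[n]^{d+1}$ and which has, for each of the $nm$ positions, an
edge consisting of the $k$ lines through that position. Two positions lie on at
most one common line, so $H$ is linear. Its perfect matchings are the sets of
positions that meet every line once, so $\PM(H)=|S_{d,n}|$.

Theorem~\ref{general}, with $r=(n-1)m$ and $t=n/m^k$, gives
\[
  |S_{d,n}|\le e^m\prod_{j=1}^m\left(1+n\Bigl(\frac jm\Bigr)^k\right)
  \le(en)^m\prod_{j=1}^m\left(n^{-1/k}+\frac jm\right)^k.
\]
Put $\delta=n^{-1/k}+1/m$. For $u\in[\frac{j-1}m,\frac jm]$ we have
$n^{-1/k}+j/m\le\delta+u$. Taking natural logarithms,
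\[
  \frac1m\log|S_{d,n}|\le1+\log n+k\int_0^1\log(\delta+u)\,du.
\]
The integral equals $(1+\delta)\log(1+\delta)-\delta\log\delta-1$, which tends to
$-1$ because $\delta\to0$. The right-hand side is therefore $\log n-d+o(1)$, as
required.
\end{proof}

The same computation applies to any linear $k$-uniform hypergraph with $km$
vertices and average degree $D$. It gives at most $((1+o(1))D/e^{k-1})^m$ perfect
matchings as $D\to\infty$ with $k$ fixed; here $m\to\infty$ because linearity
forces $D\le km$. This recovers the linear case of Luria's
theorem~\cite[Theorem~3.1]{Lu} without assuming regularity. For entropy bounds
that also allow irregular degrees, see~\cite{BF,DDK}.

The longer argument of~\cite{LL14} yields two things beyond the statement of
Theorem~\ref{main} that ours does not. One is its intermediate Br\`egman-type
inequality for arrays with prescribed line sums, which we bypass. The other is a
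better rate for the $o(1)$ term, namely $O(n^{-1}\log^d n)$, where ours is
$O(n^{-1/(d+1)}\log n)$.

\end{document}
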